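\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Sharp boundary regularity for the $(1,p)$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal boundary regularity of the gradient in the Dirichlet problem for $-\Delta_1u-\Delta_pu=f$, the equation of Bingham pipe flow and of faceted crystal surfaces. In every dimension and for every $p>1$, solutions are $C^1$ up to the boundary, and at boundary points their gradient has modulus of continuity $|\log r|^{-2/(p-1)}$. This modulus cannot be improved, even when $f=0$, the boundary is locally flat and the boundary datum is $C^\infty$. In particular, global $C^{1,\alpha}$ regularity fails for every $\alpha>0$. To our knowledge, gradient continuity for this equation was known only in the interior.
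\end{abstract}

\section{Introduction}

The purpose of this paper is to find the exact boundary regularity of the gradient in the Dirichlet problem
\begin{equation}\label{eq}
-\dv\Big(\frac{Du}{|Du|}\Big)-\dv\big(|Du|^{p-2}Du\big)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^n$ is bounded, $n\ge2$ and $p>1$. A \emph{flux} of $u\in W^{1,p}(\Omega)$ is a field
\[
V=Z+|Du|^{p-2}Du,\qquad |Z|\le1,\quad Z\cdot Du=|Du|\ \text{ a.e.},
\]
and $u$ is a weak solution if $-\dv V=f$ for one of its fluxes. Equivalently, $u$ is the unique minimizer of $\int\cE(Du)-fu$ with its boundary values, where $\cE(\zeta)=|\zeta|+|\zeta|^p/p$. For $n=p=2$ this describes the velocity of a Bingham fluid in a pipe \cite{MM,DL}. The case $p=3$ appears in crystal growth \cite{Sp}.

Solutions may be constant on open sets, called facets. For $\zeta\ne0$, $w=|\zeta|$ and $\nu=\zeta/w$, we have $D^2\cE(\zeta)=w^{-1}(1+w^{p-1})A(\zeta)$, where
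\begin{equation}\label{A}
A(\zeta)=I-\nu\otimes\nu+P(w)\,\nu\otimes\nu,\qquad P(w)=\frac{(p-1)w^{p-1}}{1+w^{p-1}}.
\end{equation}
For the $p$-Laplacian the corresponding $P$ is a positive constant. Here $P(w)\to0$ as $w\to0$, so the ellipticity ratio is unbounded near a facet.

The one-dimensional solution $x_n^{p'}/p'$, $p'=p/(p-1)$, has a H\"older continuous gradient up to $\{x_n=0\}$, and one might expect the same of all solutions with smooth data. We show that this expectation is wrong. A facet can approach the boundary in the shape of a wedge, and the wedge closes so slowly that the gradient has only a logarithmic modulus of continuity. We also show that nothing worse can happen.

\smallskip

Let us recall what is known. For $p=2$ and $g=0$, Brezis \cite{Br} proved global $H^2$ regularity. Continuity of the gradient across facets was obtained by Giga and Tsubouchi \cite{GiT} for convex solutions, and by Tsubouchi \cite{T2,T3} for all solutions and for systems. Parabolic versions are in \cite{T4,T5}, where H\"older continuity of the gradient is listed as an open problem, also for the stationary equation. These continuity results are all interior.

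Boundary $C^{1,\alpha}$ estimates are classical for the $p$-Laplacian \cite{Li} and extend to Orlicz growth; see \cite{An}. For $|Du|^\gamma F(D^2u)=f$ they were proved in \cite{BD}, and Ara\'ujo and Sirakov \cite{AS} found the sharp boundary exponent. More general degeneracies are treated in \cite{WJ}. In these works the ellipticity ratio stays bounded, so they do not cover \eqref{eq}.

This leaves two questions. Is the solution of \eqref{eq} continuously differentiable up to the boundary? If so, is its gradient H\"older continuous there? We answer the first positively and the second negatively, and we identify the optimal modulus, which is
\[
\omega(r)=\big[\log(e+1/r)\big]^{-\frac{2}{p-1}}.
\]

We write $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$, and call $B_r\cap\{x_n=0\}$ the flat part of $\partial B_r^+$. The Pucci extremal operators are denoted by $\cM^\pm$, and $M:N=\operatorname{tr}(MN)$. The following is our main result.

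\begin{thm}\label{main}
Let $\Omega$ be a bounded $C^2$ domain, $f\in L^\infty(\Omega)$, and $g\in C^{1,\alpha}(\overline\Omega)$ for some $0<\alpha<1$. Then the weak solution $u$ of \eqref{eq} belongs to $C^1(\overline\Omega)$, and
\begin{equation}\label{mainest}
|Du(x)-Du(x_0)|\le C\,\omega(|x-x_0|)\qquad\text{for } x\in\overline\Omega,\ x_0\in\partial\Omega.
\end{equation}
The constant $C$ depends only on $n,p,\alpha,\Omega$ and on bounds for $\|f\|_{L^\infty}$ and $\|g\|_{C^{1,\alpha}}$.
\end{thm}

The next theorem shows that \eqref{mainest} is optimal for all $n$ and $p$.

\begin{thm}\label{sharp}
Let $\Omega$ be a bounded smooth domain with $B_1^+\subset\Omega\subset\{x_n>0\}$, and let $f=0$. There are $g\in C_c^\infty(B_1)$, $c>0$ and points $x_j^+\ne x_j^-$ of $\partial\Omega$ tending to $0$ such that the solution of \eqref{eq} satisfies
\[
|Du(x_j^+)-Du(x_j^-)|\ge c\,\omega(|x_j^+-x_j^-|)\qquad\text{for all }j.
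\]
In particular $u\notin C^{1,\alpha}(\overline\Omega)$ for every $\alpha>0$, and $u\notin W^{2,q}(\Omega)$ for every $q>n$.
\end{thm}

\begin{remark}
A positive constant in front of the one-Laplacian can be removed by scaling. Theorem \ref{main} includes the no-slip condition $g=0$, but the optimality statement concerns general Dirichlet data. For the Bingham equation the modulus is $|\log r|^{-2}$.
\end{remark}

\begin{remark}
As in \cite{AS}, the boundary modulus is explicit and does not depend on any interior modulus. We make no claim about the interior modulus of $Du$.
\end{remark}

The proof is built on the idea of \cite{AS}, which has its interior antecedent in \cite{ATU}. The gradient at a boundary point is compared with a threshold depending on the scale. Below the threshold one proves decay. Above it one rescales to a uniformly elliptic equation and applies the boundary theory for such equations.

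For \eqref{eq} the second step meets two obstacles. If the gradient has size $m$, the equation becomes uniformly elliptic only in thin ellipsoids, of aspect ratio $\eps\simeq m^{(p-1)/2}$, and only near a linear function. In such an ellipsoid we show that either the solution is regular, or a linear function lying above it can be tilted by an amount of order $\eps$ (Section \ref{unif}). Hence the dichotomy is decided after about $1/\eps$ dyadic scales, which is the origin of $\omega$. The other obstacle, for $n\ge3$, is that the solution could leave the linear function only along a thin spike. We exclude this by showing that, again after about $1/\eps$ scales, the solution is almost a function of two variables (Section \ref{sing}). For this we add a convex function of $|Du|$ to a directional derivative, a device going back to \cite{LU} and used in \cite{JS}. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{sharp} in Section \ref{opt}.

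\smallskip

The equation is invariant under $u\mapsto u(rx)/r$, with $f$ replaced by $rf(rx)$. We also use the following facts.
\begin{itemize}
\item[(F1)] If $u$ is a solution, $\phi$ has a flux with $-\dv V\ge f$, and $u\le\phi$ on the boundary, then $u\le\phi$. This follows by testing with $(u-\phi)_+$.
\item[(F2)] By (F1), if $\phi\in C^2$ touches a solution from above at a point where $D\phi\neq0$, then $A(D\phi):D^2\phi\ge-\|f\|_\infty|D\phi|$ there. The symmetric statement holds from below.
\item[(F3)] A solution in $B_1$ with $|u|,|f|\le L$ belongs to $C^1(B_1)$, and $|Du(0)|\le C(n,p,L)$. This is \cite{T1,T2} together with the Caccioppoli inequality.
\end{itemize}

\section{Boundary regularity in the uniformly elliptic regime}\label{unif}

In this section $a(q)$ is a smooth positive definite matrix function on $\R^n$ such that
\begin{equation}\label{ell}
\Lambda^{-1}I\le a(q)\le\Lambda I,\qquad |Da(q)|+|D^2a(q)|\le\Lambda\qquad\text{for } |q|\le1/8.
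\end{equation}
Let $\nn$ be a unit vector with $\nn_1\ge0$. We set $d(y)=\nn\cdot y$ and $H_r=B_r\cap\{d>0\}$. Constants depend only on $n$ and $\Lambda$. The result of this section is the following alternative.

\begin{thm}\label{alt}
There are $\delta\in(0,1/8]$, $\beta\in(0,1)$ and $C$ with the following property. Let $z\in C^2(\overline{H_1})$ satisfy
\[
a(Dz):D^2z=0,\quad z\ge0,\quad |(\partial_2z,\dots,\partial_nz)|\le4\quad\text{in }H_1,\qquad z=0\ \text{ on }\{d=0\}.
\]
Then at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $z\ge\delta d$ in $H_{1/2}$;
\item[\rm(b)] $\osc_{H_s}(z/d)\le Cs^\beta$ for $0<s\le1/8$.
\end{itemize}
\end{thm}

No bound on $\partial_1z$ is assumed, so the equation is not known to be uniformly elliptic. We can still compare $z$ with barriers of small slope. If $|D\phi|\le1/8$ and $\cM^-(D^2\phi)>0$, then $z-\phi$ has no interior minimum, because $Dz=D\phi$ at such a point. Likewise, $z-\phi$ has no interior maximum if $|D\phi|\le1/8$ and $\cM^+(D^2\phi)<0$.

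\begin{lemma}\label{spread}
For each $\eta\in(0,1)$ there is $\delta=\delta(\eta)>0$ such that {\rm(a)} holds whenever $z(y^0)>\eta$ at some $y^0\in H_{1/2}$.
\end{lemma}

\begin{proof}
Put $s=\eta/32$. By the bound on $\partial_2z,\dots,\partial_nz$, the disc $\{y_1=y_1^0\}\cap B_{4s}(y^0)$ does not meet $\{d=0\}$, and $z\ge\eta/2$ on it. Since $\nn_1\ge0$, the half ball $\{y_1\ge y_1^0\}\cap B_{4s}(y^0)$ lies in $H_1$.

Fix $N$ with $\cM^-(D^2|y|^{-N})>0$, and let $\bar y=y^0-se_1$. In the lens $\{y_1>y_1^0\}\cap B_{3s}(\bar y)$ we compare $z$ with a small multiple of $|y-\bar y|^{-N}-(3s)^{-N}$. This gives $z\ge\delta_1(\eta)>0$ in $B_{s/2}(y^1)$, where $y^1=y^0+se_1$. The point $y^1$ lies in the convex set $K=\{d\ge s\}\cap\overline{B_{3/4}}$.

If $\tilde y\in K$ and $z\ge\delta'$ in $B_{s/2}(\tilde y)$, the same radial barrier in an annulus gives
\[
z(y)\ge\delta''\,(s-|y-\tilde y|)\quad\text{in }B_s(\tilde y),\qquad \delta''=\delta''(\delta',s)>0 .
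\]
Moving the center in steps of length $s/4$, we obtain this bound for every $\tilde y\in K$, with a constant depending only on $\eta$. Given $y\in H_{1/2}$, we apply it with $\tilde y=y+(s-d(y))_+\nn$.
\end{proof}

\begin{lemma}\label{small}
There is $\eta\in(0,1)$ such that {\rm(b)} holds whenever $z\le\eta$ in $H_{1/2}$.
\end{lemma}

\begin{proof}
For $\bar y\in B_{1/4}\cap\{d=0\}$ we compare $z$ in $H_1\cap B_{1/4}(\bar y)$ with
\[
16\eta\big(|y-\bar y|^2+K(2d-d^2)\big).
\]
This is an upper barrier if $K$ is large and then $\eta$ is small. Hence $0\le z\le C\eta d$ in $H_{1/4}$.

Savin's small perturbation theorem \cite[Theorem 1.1]{Sa} (see also \cite{LZ}) provides $c_0>0$ such that a solution of $a(D\tilde z):D^2\tilde z=0$ in $B_1$ with $|\tilde z|\le c_0$ has $|D\tilde z(0)|\le1/8$. For $y\in H_{1/8}$ we apply it to $\tilde z=z(y+d(y)\,\cdot)/d(y)$, which is bounded by $C\eta$. For small $\eta$ we get $|Dz|\le1/8$ in $H_{1/8}$.

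There $z$ solves a linear uniformly elliptic equation, and (b) is Krylov's boundary estimate \cite[Theorem 9.31]{GT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Take $\eta$ from Lemma \ref{small} and then $\delta\le1/8$ from Lemma \ref{spread}.
\end{proof}

\section{Boundary gradient estimates for the singular case}\label{sing}

We now consider $f=0$, a flat boundary and a linear boundary datum. Fix $L\ge1$ and $0\le b\le L$. Let $h$ be a function on $B_1^+$ with
\begin{equation}\label{data}
|Dh|\le2L,\qquad |h-bx_1|\le Lx_n .
\end{equation}
In this section constants depend only on $n,p,L$. Its main result is the following.

\begin{thm}\label{model}
Let $v$ solve \eqref{eq} in $B_1^+$ with $f=0$ and boundary values $h$. There are $C$ and $\beta_0\in(0,1)$ such that, for each $0<r\le1/4$, at least one of the following holds:
\begin{itemize}
\item[\rm(i)] $|Dv|\le C\omega(r)$ in $B_r^+$;
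\item[\rm(ii)] $|v-\xi\cdot x|\le Cr^{1+\beta_0}$ in $B_r^+$, for some $\xi$ with $|\xi|\le C$.
\end{itemize}
\end{thm}

We work with smooth approximations. For $0<\kappa<1$ choose a smooth function $e_\kappa$ on $[0,\infty)$ with $e_\kappa'>0$, which is linear near $0$ and equals $1+t^{p-1}$ for $t\ge\kappa$. Let $\cE_\kappa(\zeta)=\int_0^{|\zeta|}e_\kappa$, and let $v_\kappa$ minimize $\int\cE_\kappa(Dv)$ with boundary values $h$.

By \cite{Li} and Schauder theory, $v_\kappa$ is smooth up to the flat part. It solves $A_\kappa(Dv_\kappa):D^2v_\kappa=0$, where $A_\kappa$ is smooth, positive definite, and equal to $A$ for $|\zeta|\ge\kappa$. Comparison with linear functions gives $|v_\kappa-bx_1|\le Lx_n$, and minimality gives $\|Dv_\kappa\|_{L^p}\le C$. Since $|\cE_\kappa-\cE|\le2\kappa$, the $v_\kappa$ converge weakly in $W^{1,p}$ to the solution in Theorem \ref{model}.

Until the proof of that theorem we write $v=v_\kappa$, $w=|Dv|$ and $\cL=A_\kappa(Dv):D^2$.

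\begin{lemma}\label{bern}
Let $G=\tau\cdot Dv+\psi(w)$, with $\tau\in\R^n$. At points where $w>\kappa$, $\psi'(w)\ge0$ and $\psi''(w)>0$,
\[
\cL G\ge-\frac{p^2}{w^2\psi''(w)}\,|DG|_A^2,\qquad\text{where } |X|_A^2=A(Dv)X\cdot X.
\]
In particular $\cL(w^\sigma)\ge0$ in $\{w>\kappa\}$ for $\sigma=p^2+2$.
\end{lemma}

\begin{proof}
Let $\nu=Dv/w$ and $\Pi=I-\nu\otimes\nu$, and note that $D^2v\,\nu=Dw$. Differentiating the equation gives $\cL v_k=-\mathbf b\cdot Dv_k$, with
\[
\mathbf b=\frac{2(P-1)}{w}\,\Pi Dw+P'(w)(\nu\cdot Dw)\,\nu .
\]
Since $|P-1|\le p$ and $0\le wP'\le pP$, we have $|\mathbf b\cdot X|\le2p\,w^{-1}|Dw|_A|X|_A$. The Hessian of $\zeta\mapsto\tau\cdot\zeta+\psi(|\zeta|)$ is at least $\psi''\nu\otimes\nu$. Therefore
\[
\cL G\ge\psi''|Dw|_A^2-2p\,w^{-1}|Dw|_A|DG|_A,
\]
and we complete the square. For $G=w^2$ this gives $\cL G\ge-p^2|DG|_A^2/(2G)$, which implies the last assertion.
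\end{proof}

On the flat part $w\le2L$, and $A(\zeta)$ is uniformly elliptic for $|\zeta|\ge1$. Hence $(w^\sigma-(2L)^\sigma)_+^3$ is a subsolution of a uniformly elliptic equation and vanishes on the flat part. The local maximum principle \cite[Theorem 9.26]{GT}, with exponent $p/(3\sigma)$, gives a constant $m_*\ge1$, independent of $\kappa$, such that
\[
|Dv|\le m_*\quad\text{in }B_{1/4}^+.
\]
In the next three statements we assume that $0<m\le m_*$, $0<R\le1/4$, and
\begin{equation}\label{hyp}
|Dv|\le m\ \text{ in }B_R^+,\qquad \eps:=(m/m_*)^{\frac{p-1}2},\qquad\kappa\le\eps m/8.
\end{equation}
Note that then $b\le m$.

\begin{lemma}\label{barrier}
Let $r\le R$ and $0<\theta<1$. Let $W\le1$ be continuous on $\overline{B_r^+}$, with $W\le\theta$ on the flat part. Assume that in $\{W>\theta\}$ we have $W\in C^2$, $\cL W\ge0$ and $w\ge\eps m/4$. Then $W\le2\theta$ in the half ball of radius $c\,\eps^{p+1}\theta r$.
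\end{lemma}

\begin{proof}
By scaling we take $r=1$. In $\{W>\theta\}$ we have $c\eps^{p+1}I\le A(Dv)\le pI$. So $\phi=\theta+|x|^2+K(2x_n-x_n^2)$, with $K=C\eps^{-p-1}$, satisfies $\cL\phi<0$ there. Since $W\le\phi$ on $\partial B_1^+$, the maximum principle gives $W\le\phi$.
\end{proof}

The next lemma is the reduction to two variables. We write $D''v=(v_2,\dots,v_{n-1})$; for $n=2$ there is nothing to prove.

\begin{lemma}\label{reduce}
We have $|D''v|\le\eps m$ in $B^+_{r_0}$, where $r_0=e^{-C/\eps}R$.
\end{lemma}

\begin{proof}
Suppose that $|D''v|\le\lambda m$ in $B_r^+$, with $\eps\le\lambda\le1$ and $r\le R$. Put $s=4w/(\lambda m)$ and
\[
\psi(w)=\frac{\lambda^2m}{16}\,(s-1-\log s)\ \text{ if } s\ge1,\qquad\psi(w)=0\ \text{ if } s\le1 .
\]
Then $0\le\psi\le\lambda m/4$ for $w\le m$. For $s>1$ we have $\psi'\ge0$ and $w^2\psi''=\lambda^2m/16$.

Let $\tau$ be a unit vector in the span of $e_2,\dots,e_{n-1}$, and set
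\[
G=\tau\cdot Dv+\psi(w),\qquad W=\exp\Big(\frac{16p^2}{\lambda^2m}\big(G-\tfrac54\lambda m\big)\Big)\le1,\qquad\theta=e^{-12p^2/\lambda}.
\]
The set $\{W>\theta\}$ is $\{G>\lambda m/2\}$. It does not meet the flat part, where $\tau\cdot Dv=0$. In this set $w>\lambda m/4$, so $\cL W\ge0$ by Lemma \ref{bern}. Lemma \ref{barrier} gives $W\le2\theta$, and hence $G\le\frac34\lambda m$, in a smaller half ball. As $\tau$ is arbitrary,
\[
|D''v|\le\tfrac34\lambda m\quad\text{in the half ball of radius }c\,\eps^{p+1}e^{-12p^2/\lambda}\,r.
\]

We apply this with $\lambda_i=(3/4)^i$ as long as $\lambda_i\ge\eps$. There are at most $C\log(e/\eps)$ steps, and $\sum1/\lambda_i\le4/\eps$. The radius is thus multiplied by at least $\exp(-C/\eps-C\log^2(e/\eps))\ge e^{-C'/\eps}$.
\end{proof}

We can now prove the dichotomy.

\begin{prop}\label{step}
Assume \eqref{hyp}. There are constants $C\ge1$ and $\beta\in(0,1)$ such that, with $\rho=e^{-C/\eps}$, at least one of the following holds:
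\begin{itemize}
\item[\rm(1)] $|Dv|\le m/2$ in $B^+_{\rho R}$;
\item[\rm(2)] $|v(x)-Dv(0)\cdot x|\le Cm\,\big(|x|/(\rho R)\big)^\beta x_n$ in $B^+_{\rho R}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: thin ellipsoids.} For $\xi=be_1+te_n\ne0$ let $e=\xi/|\xi|$, $e^\perp=(-te_1+be_n)/|\xi|$, and
\[
Q_r(\xi)=\big\{x:\ |x|^2+(\eps^{-2}-1)(x\cdot e)^2<r^2\big\},\qquad B_{\eps r}\subset Q_r(\xi)\subset B_r .
\]
Suppose that $m/4\le|\xi|\le2m$, that $r\le r_0$, and that $v\le\xi\cdot x$ in $Q_r(\xi)\cap\{x_n>0\}$. Define
\[
x=r\Big(y_1e^\perp+\sum_{1<i<n}y_ie_i+\eps y_ne\Big),\qquad z(y)=\frac{\xi\cdot x-v(x)}{m\eps r}.
\]
Then $x_n=r\vartheta\,\nn\cdot y$, where $\nn$ is a unit vector with $\nn_1\ge0$ and
\[
\vartheta=\sqrt{b^2+\eps^2t^2}\,/|\xi|\in[\eps,1].
\]
So $z$ is defined and nonnegative in $H_1$, and it vanishes on $\{d=0\}$. By \eqref{hyp} we have $|\partial_nz|\le3$, and by Lemma \ref{reduce} we have $|(\partial_2z,\dots,\partial_{n-1}z)|\le1$.

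In the frame $(e^\perp,e_2,\dots,e_{n-1},e)$ let $T=\operatorname{diag}(1,\dots,1,\eps^{-1})$. Then $a(Dz):D^2z=0$, where
\[
a(q)=T\,A_\kappa(\xi-m\eps Tq)\,T .
\]
We check \eqref{ell}. For $|q|\le1/8$, the vector $\zeta=\xi-m\eps Tq=(-m\eps q',|\xi|-mq_n)$ satisfies $m/8\le|\zeta|\le3m$, so $A_\kappa(\zeta)=A(\zeta)$. Its direction $\nu=(\nu',\nu_n)$ satisfies $|\nu-e|\le2\eps$, and $P=P(|\zeta|)$ is comparable to $\eps^2$. Denoting by $\Pi_\nu$ the projection onto $\nu^\perp$, we get
\[
A(\zeta)X\cdot X\simeq|\Pi_\nu X|^2+\eps^2|X|^2\simeq|\Pi_eX|^2+\eps^2|X|^2\simeq|T^{-1}X|^2 .
\]
Thus $a(q)$ is uniformly elliptic. For $i,j<n$ its entries are
\[
a_{ij}=\delta_{ij}+(P-1)\nu_i\nu_j,\qquad a_{in}=(P-1)\nu_n\frac{\nu_i}{\eps},\qquad a_{nn}=\frac{|\nu'|^2}{\eps^2}+\nu_n^2\frac{P}{\eps^2}.
\]
The functions $\nu'/\eps$, $\nu_n$ and $P/\eps^2$ have uniformly bounded derivatives in $q$ up to order two. So \eqref{ell} holds with $\Lambda=\Lambda(n,p,L)$, and Theorem \ref{alt} applies.

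In case (b) we use $z/d=\frac{\vartheta}{m\eps}\big(t-\frac{v-bx_1}{x_n}\big)$ and $\vartheta\ge\eps$ to obtain
\begin{equation}\label{caseb}
\osc_{B^+_{s\eps r}}\frac{v-bx_1}{x_n}\le Cm\,s^\beta\qquad\text{for }0<s\le1/8 .
\end{equation}
In case (a), $\vartheta\le1$ gives $v\le\xi'\cdot x$ in $Q_{r/2}(\xi)\cap\{x_n>0\}$, where $\xi'=\xi-\delta\eps m\,e_n$. The directions of $\xi$ and $\xi'$ differ by at most $8\delta\eps\le\eps$, so $Q_{r/4}(\xi')\subset Q_{r/2}(\xi)$. Therefore
\begin{equation}\label{casea}
v\le\xi'\cdot x\quad\text{in }Q_{r/4}(\xi')\cap\{x_n>0\}.
\end{equation}

\emph{Step 2: iteration.} Let
\[
t_k=m-k\delta\eps m,\qquad\xi_k=be_1+t_ke_n,\qquad r_k=4^{-k}r_0 .
\]
By \eqref{hyp}, $v\le\xi_0\cdot x$ in $B^+_{r_0}$. We apply Step 1 to $(\xi_k,r_k)$ for $k=0,1,\dots$, and stop as soon as case (b) occurs or $|\xi_k|<m/4$.

By \eqref{casea}, $v\le\xi_k\cdot x$ in $Q_{r_k}(\xi_k)\cap\{x_n>0\}$ at each stage. In particular $t_k\ge v_n(0)\ge-m$. This ensures $|\xi_k|\le2m$, and it forces the process to stop at some $k\le2/(\delta\eps)$. Hence $\eps r_k\ge e^{-C/\eps}R$. If case (b) occurs, then \eqref{caseb} gives (2).

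We run the same process for $-v(-x_1,x_2,\dots,x_n)$, which has the same values on the flat part. If (b) occurs in neither process, there are $t,\tilde t$ such that
\[
bx_1-\tilde t\,x_n\le v\le bx_1+t\,x_n\ \text{ in }B^+_{r},\qquad b^2+\max\{t^2,\tilde t^{\,2}\}<(m/4)^2,
\]
with $r=e^{-C/\eps}R$. Then $w\le m/4$ on the flat part of $\partial B_r^+$. By Lemma \ref{bern} we may apply Lemma \ref{barrier} with $W=(w/m)^\sigma$ and $\theta=4^{-\sigma}$, and this gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Let $m_j=2^{-j}m_*$, $\eps_j=2^{-j(p-1)/2}$, $R_0=1/4$ and $R_{j+1}=e^{-C/\eps_j}R_j$, with $C$ from Proposition \ref{step}. Summing a geometric series gives $\log(1/R_{j+1})\le C'/\eps_j$, and therefore
\begin{equation}\label{mj}
m_j\le C\,\omega(R_{j+1}^2).
\end{equation}

Given $r$, let $j$ be such that $R_{j+1}<r\le R_j$, and let $\kappa\le\eps_jm_j/8$. We apply Proposition \ref{step} to $v_\kappa$ with $(m_i,R_i)$, $i=0,1,\dots$, as long as (1) holds and $i<j$. We arrive at an index $i\le j$ such that $|Dv_\kappa|\le m_i$ in $B^+_{R_i}$, and either $i=j$ or (2) holds at step $i$.

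If $r\ge R_{i+1}^2$, which is always so when $i=j$, then \eqref{mj} gives (i) for $v_\kappa$. Otherwise $r/R_{i+1}\le\sqrt r$, and (2) gives (ii) with $\beta_0=\beta/2$. Both alternatives pass to the limit along a sequence $\kappa\to0$.
\end{proof}

\section{Proof of the main result}\label{proof}

We first show that an approximate Lipschitz bound, with a polynomially small error, controls the gradient. The proof is the method of Ishii and Lions \cite{IL}, with the degeneracy kept explicit.

\begin{lemma}\label{IL}
Let $u$ be a solution in $B_1$ with $|f|\le1$ and $|Du|\le L$, and let $|\xi|\le L$. There is $c=c(n,p,L)>0$ such that, if $0<\eta\le1$, $0<\delta\le c\,\eta^{2p+1}$ and
\[
|u(x)-u(y)-\xi\cdot(x-y)|\le\eta|x-y|+\delta\qquad\text{for }x,y\in B_1,
\]
then $|Du(0)-\xi|\le16\eta$.
\end{lemma}

\begin{proof}
Let $\theta=2\eta$ if $|\xi|\ge6\eta$, and $\theta=8\eta$ otherwise. Let $\varphi(t)=\theta(2t-\frac13t^{3/2})$, so that $\theta\le\varphi'\le2\theta$ on $[0,2]$. It suffices to show that
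\[
u(x)-u(y)-\xi\cdot(x-y)-\varphi(|x-y|)-4\delta|x|^2\le0\qquad\text{in }\overline{B_1}\times\overline{B_1},
\]
since we may then take $x=0$ and let $y\to0$.

Suppose that the maximum is positive and attained at $(x,y)$. Put $t=|x-y|>0$ and $e=(x-y)/t$. Then $\eta t+4\delta|x|^2\le\delta$ and $4\delta|x|^2\le2Lt$. In particular both points are interior, and
\[
Du(y)=\xi+\varphi'(t)e,\qquad Du(x)=Du(y)+8\delta x .
\]
By the choice of $\theta$ we have $|Du(y)|\ge2\eta$, so the segment joining these two vectors lies outside $B_\eta$. On this segment $|DA|\le C/\eta$ and $A\ge2\lambda I$, where $\lambda=c'\eta^{p-1}$.

Let $A_x=A(Du(x))$, $S_x=(A_x-\lambda I)^{1/2}$, and define $A_y,S_y$ likewise. Then
\[
|S_x-S_y|\le C\delta|x|/(\eta\sqrt\lambda).
\]
Let $M$ be the Hessian of $\varphi(|\cdot|)$ at $x-y$. By \cite[Theorem 3.2]{CIL} and (F2), for each $\iota>0$ there are matrices $X,Y$ with $A_x:X\ge-C$, $A_y:Y\le C$ and
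\[
X\zeta\cdot\zeta-Y\tilde\zeta\cdot\tilde\zeta\le8\delta|\zeta|^2+(M+\iota I)(\zeta-\tilde\zeta)\cdot(\zeta-\tilde\zeta)\qquad\text{for all }\zeta,\tilde\zeta .
\]
Let $(f_i)$ be an orthonormal basis with $f_1=e$. We sum this inequality over the pairs $(S_xf_i,S_yf_i)$ for $i\ge1$, the pairs $\sqrt\lambda(f_i,f_i)$ for $i\ge2$, and the pair $\sqrt\lambda(e,-e)$. Since $M\le(2\theta/t)I$ and $Me\cdot e=-\theta/(4\sqrt t)$, letting $\iota\to0$ gives
\[
-C\le C\delta+C\,\frac\eta t\,\frac{\delta^2|x|^2}{\lambda\eta^2}-\frac{\lambda\theta}{\sqrt t}\le C\delta+C\delta\eta^{-p}-c'\eta^{p+\frac12}\delta^{-\frac12}.
\]
This is false if $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Lipschitz bound.} For $|\zeta|\ge1$ the matrix $D^2\cE(\zeta)$ is comparable to $|\zeta|^{p-2}I$. Hence, if $|D\psi|$ is bounded above and away from zero and $\cM^+(D^2\psi)\le-1$, then $\ell+K\psi$ is a supersolution for large $K$, where $\ell$ is a given affine function. Taking for $\psi$ a concave quadratic function of $x_1$ without critical points in $\overline\Omega$, we bound $u$ from above by (F1). The lower bound is symmetric.

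Given $x_0\in\partial\Omega$, let $\ell$ be the first order Taylor polynomial of $g$ at $x_0$, and let $\varrho$ be the distance to an exterior tangent ball at $x_0$. We use
\[
\psi=\varrho-\varrho^{1+\alpha}+c|x-x_0|^{1+\alpha}\quad\text{in }\Omega\cap B_{c'}(x_0).
\]
Since $\varrho\le|x-x_0|$, this function is admissible when $c$ and $c'$ are small. It gives $|u(x)-g(x_0)|\le C|x-x_0|$. Applying (F3) in the balls $B_{\operatorname{dist}(x,\partial\Omega)}(x)$, we find $L\ge1$ with $|Du|,|Dg|\le L$ in $\Omega$.

\smallskip
\emph{Step 2: comparison with the model problem.} We claim that there is $\mu>0$ such that, for each $x_0\in\partial\Omega$ and each small $r$, there is $\xi_r$ with $|\xi_r|\le C$ and
\begin{equation}\label{approx}
|u(x)-u(\tilde x)-\xi_r\cdot(x-\tilde x)|\le C\omega(r)|x-\tilde x|+Cr^{1+\mu}\qquad\text{for }x,\tilde x\in\Omega\cap B_r(x_0).
\end{equation}

We may assume that $x_0=0$, $u(0)=0$, the inner normal is $e_n$, and the tangential gradient of $g$ at $0$ is $be_1$ with $b\ge0$. Near $0$ the boundary lies in $\{|x_n|\le C_0|x'|^2\}$. For small $R$ define
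\[
\hat u(y)=R^{-1}u\big(Ry+C_0R^2e_n\big),\qquad y\in B_1^+ .
\]
This is a solution with right-hand side bounded by $CR$, and $|\hat u-by_1|\le Ly_n+CR^\alpha$. Let $h$ be the median of $by_1-Ly_n$, $\hat u$ and $by_1+Ly_n$. Then $h$ satisfies \eqref{data}, and $|h-\hat u|\le CR^\alpha$. Let $v$ be the corresponding solution in Theorem \ref{model}.

Put $s=\max\{2,p\}$ and $\gamma=\min\{\alpha,1/(s-1)\}$. We show that
\begin{equation}\label{close}
|\hat u-v|\le CR^\gamma\quad\text{in }B_1^+ .
\end{equation}
For $k\ge CR^\alpha$ we test both equations with $z=(\hat u-v-k)_+$, and set $E_k=\{z>0\}$. The one-Laplacian terms have the good sign. Since $|D\hat u|\le L$, the monotonicity of the $p$-Laplacian gives
\[
\int\min\{|Dz|^2,|Dz|^p\}\le CR\int z\le CR\int|Dz| .
\]
For $0<\tau\le1$ and $t\ge0$ we have $t\le\tau+\tau^{1-s}\min\{t^2,t^p\}$. Choosing $\tau=C'R^{1/(s-1)}$ with $C'$ large, we obtain $\int|Dz|\le2\tau|E_k|$.

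By the Sobolev inequality, $J(k)=\int z$ satisfies $J\le C\tau|E_k|^{1+1/n}=C\tau(-J')^{1+1/n}$. Hence $J$ vanishes for $k\ge CR^\alpha+C\tau$. The same argument applies to $v-\hat u$, and \eqref{close} follows.

We now use Theorem \ref{model} with radius $\rho=R^{\gamma/2}$. In both alternatives there is $\xi$, equal to $0$ in the first, such that
\[
|v(y)-v(\tilde y)-\xi\cdot(y-\tilde y)|\le C\omega(\rho)|y-\tilde y|+C\rho^{1+\beta_0}\qquad\text{for }y,\tilde y\in B_\rho^+ .
\]
By \eqref{close} and $R^\gamma=\rho^2$, the same holds for $\hat u$.

Let $r=R\rho/2$. If $x\in\Omega\cap B_r$, then $y=(x+C_0R^2e_n)/R$ belongs to $B^+_\rho$, and $|u(x)-R\hat u(y)|\le CR^2\le CR\rho^2$. Since $\rho$ is comparable to a fixed power of $r$, we have $\omega(\rho)\le C\omega(r)$. This proves \eqref{approx} with $\mu=\beta_0\gamma/(2+\gamma)$.

\smallskip
\emph{Step 3: the boundary gradient.} Let $\chi=1+\mu/2$. The set $\Omega\cap B_{r^\chi}(x_0)$ contains a ball of radius $cr^\chi$. Using \eqref{approx} in this ball, at the two scales $r$ and $r^\chi$, we get
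\[
|\xi_r-\xi_{r^\chi}|\le C\omega(r)+Cr^{\mu/2}\le C\omega(r).
\]
The same bound holds for $|\xi_r-\xi_{r'}|$ whenever $r^\chi\le r'\le r$. Moreover
\[
\sum_{k\ge0}\omega\big(r^{\chi^k}\big)\le C\omega(r)\sum_{k\ge0}\chi^{-\frac{2k}{p-1}}\le C\omega(r).
\]
Thus $\xi_r$ has a limit $\xi(x_0)$ as $r\to0$, and \eqref{approx} holds with $\xi(x_0)$ in place of $\xi_r$.

For $x_0,x_1\in\partial\Omega$ we apply this at both points, with $r=2|x_0-x_1|$, on a common ball of radius $cr$. This yields
\begin{equation}\label{bdry}
|\xi(x_0)-\xi(x_1)|\le C\omega(|x_0-x_1|).
\end{equation}

\smallskip
\emph{Step 4: interior points.} Let $x\in\Omega$, let $\bar x$ be a nearest boundary point, and let $d=|x-\bar x|$. We use \eqref{approx} at $\bar x$ with $r=2d$, and rescale $B_d(x)$ to $B_1$. For small $d$, Lemma \ref{IL} applies with $\eta=C\omega(d)$ and $\delta=Cd^\mu$, and gives
\[
|Du(x)-\xi(\bar x)|\le C\omega(d).
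\]
For the remaining values of $d$ this follows from Step 1.

For any $x_0\in\partial\Omega$ we have $d\le|x-x_0|$ and $|\bar x-x_0|\le2|x-x_0|$. So \eqref{bdry} gives $|Du(x)-\xi(x_0)|\le C\omega(|x-x_0|)$. Since $Du$ is continuous in $\Omega$ by (F3), it extends continuously to $\overline\Omega$, and \eqref{mainest} holds.
\end{proof}

\section{Optimality of the estimate}\label{opt}

The loss of $1/\eps$ dyadic scales in Proposition \ref{step} really occurs. This is shown by a barrier whose facet boundary turns by an angle of order $\eps$ at each scale.

\begin{lemma}\label{wedge}
There is $c_0=c_0(p)>0$ with the following property. Let $0<\eps\le1/2$, $r=e^{-1/\eps}$ and $0<b\le c_0\,\eps^{2/(p-1)}$. Then there is a function $\phi\ge0$ in $C^1(\overline{B_1^+})$, having a flux $V$ with $\dv V\le0$, such that
\[
\phi(x',0)\ge bx_1,\qquad\phi(re_1)=br,\qquad\phi_n(re_1)\le-b .
\]
\end{lemma}

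\begin{proof}
Write $y=x_n+r\in[r,2]$, and set
\[
\Gamma(y)=y(2+\eps\log y)-r-\frac{\eps r}p,\qquad s=\frac{x_1-\Gamma(y)}{\eps y},\qquad\hat s=\min\{1,s_+\}.
\]
Then $\Gamma(r)=-\eps r/p$, $1\le\Gamma'\le3$ and $\Gamma''=\eps/y$. Define $\phi=b\eps y\,\Theta(s)$, where
\[
\Theta(s)=s_+^{p'}/p'\ \text{ for }s\le1,\qquad\Theta(s)=s-1/p\ \text{ for }s\ge1 .
\]
The function $\Theta$ is convex and $C^1$. A direct computation gives
\[
D\phi=b\,\hat s^{\frac1{p-1}}(e_1-Se_n),\qquad S=\Gamma'(y)+\eps\hat s/p\in[1,4].
\]

On the flat part $s=x_1/(\eps r)+1/p$. Since $\Theta(s)\ge s-1/p$, we have $\phi\ge bx_1$ there. At $re_1$ we have $s>1$, so $\phi=br$ and $\phi_n=-bS\le-b$.

With $J=\sqrt{1+S^2}$, a Lipschitz flux of $\phi$ is
\[
V=J^{-1}(e_1-Se_n)+b^{p-1}\hat s\,J^{p-2}(e_1-Se_n).
\]
The divergence of the first term is $-J^{-3}(S\,\partial_1S+\partial_nS)$. For $0<s<1$ we have $S\,\partial_1s+\partial_ns=-s/(p'y)$. Since $pp'\ge4$, it follows that
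\[
S\,\partial_1S+\partial_nS=\frac\eps y\Big(1-\frac{s}{pp'}\mathbf 1_{\{0<s<1\}}\Big)\ge\frac{3\eps}{4y}.
\]
For the second term we use $|D\hat s|\le C/(\eps y)$ and $|DS|\le C/y$. Altogether
\[
\dv V\le-\frac{c\,\eps}{y}+\frac{Cb^{p-1}}{\eps y},
\]
which is nonpositive if $c_0$ is small.
\end{proof}

To place infinitely many copies of this configuration on one boundary, we need a barrier that keeps them from interacting.

\begin{lemma}\label{column}
In $\{x_n>0\}$, the function $\phi_0=(1-|x|)_+^{p'}/p'$ has a bounded flux $V_0$ such that $\dv V_0\le0$ and $V_0=0$ for $|x'|\ge10$.
\end{lemma}

\begin{proof}
For $|x|\le1$ let $V_0=-(2-|x|)x/|x|$. This is the flux of $\phi_0$ there, and
\[
\dv V_0=1-(n-1)(2-|x|)/|x|\le0 .
\]
Choose a smooth function $0\le\zeta\le1$, with $\zeta=1$ on $[0,5]$, $\zeta=0$ on $[10,\infty)$ and $|\zeta'|\le2/5$. For $|x|\ge1$ let
\[
V_0=-\zeta(|x|)\frac{x}{|x|^n}+Y(x)e_n,\qquad Y(x)=\int_0^{x_n}\frac{\zeta'(|(x',t)|)}{|(x',t)|^{n-1}}\,dt .
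\]
Then $\dv V_0=0$ in this region. We have $Y=0$ for $|x|\le5$ and for $|x'|\ge10$, and $|Y|\le4\cdot5^{1-n}$. Hence $V_0$ is continuous across $\{|x|=1\}$, and $|V_0|\le1$ where $\phi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $j\ge1$ let
\[
a_j=2^{-j}e_1,\quad\rho_j=2^{-j}/50,\quad\eps_j=2^{-j^2},\quad r_j=e^{-1/\eps_j},\quad b_j=c\,\eps_j^{2/(p-1)},
\]
where $c=\min\{c_0,2^{-p'}/p'\}$. Fix a radial function $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/4}$. Define
\[
g(x)=\sum_{j\ge1}b_j\,(x-a_j)_1\,\chi\Big(\frac{x-a_j}{\rho_j}\Big).
\]
The terms have disjoint supports, and $b_j\rho_j^{-k}\to0$ for every $k$. So $g\in C_c^\infty(B_1)$, and by Theorem \ref{main} the solution $u$ belongs to $C^1(\overline\Omega)$.

The vertical cylinders $\{|x'-a_j'|\le10\rho_j\}$ are pairwise disjoint. By Lemma \ref{column}, the function
\[
\Phi=\sum_j\rho_j\,\phi_0\big((x-a_j)/\rho_j\big)
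\]
has the flux $\sum_jV_0((x-a_j)/\rho_j)$, whose divergence is nonpositive. Since $|g|\le\Phi$, (F1) gives $|u|\le\Phi$. In particular $u=0$ on $\Omega\cap\partial B_{\rho_j}(a_j)$ for each $j$.

Thus $u_j(x)=u(a_j+\rho_jx)/\rho_j$ is a solution in $B_1^+$ which vanishes on the spherical part of the boundary and equals $b_jx_1\chi$ on the flat part. Let $\phi$ be given by Lemma \ref{wedge} for $\eps_j$ and $b_j$. By (F1) we have $u_j\le\phi$. Since $r_j<1/4$, equality holds at $r_je_1$, and therefore $\partial_nu_j(r_je_1)\le-b_j$.

The same argument applies to $-u_j(-x_1,x_2,\dots,x_n)$, and gives $\partial_nu_j(-r_je_1)\ge b_j$. The boundary points $x_j^\pm=a_j\pm\rho_jr_je_1$ satisfy $|x_j^+-x_j^-|\le r_j$. We conclude that
\[
|Du(x_j^+)-Du(x_j^-)|\ge2b_j=2c\,\big(\log(1/r_j)\big)^{-\frac2{p-1}}\ge2c\,\omega(|x_j^+-x_j^-|).
\]
The last assertions of the theorem follow, since $\omega(r)/r^\alpha\to\infty$ as $r\to0$ and $W^{2,q}(\Omega)\subset C^{1,1-n/q}(\overline\Omega)$ for $n<q<\infty$.
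\end{proof}

\end{document}
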